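\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath}
\usepackage{latexsym}
\usepackage{times}

\title{A random basis and the stability of the reverse isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\supp}{{\rm supp}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Keith Ball, the regular simplex has the largest isoperimetric ratio
among convex bodies whose John ellipsoid is a ball. K\'aroly B\"or\"oczky and Daniel Hug
proved that a body at volume distance $\varepsilon$ from the simplices misses this maximum
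by at least a multiple of $\varepsilon^4$. We give a short, self-contained proof, which
yields the optimal order $\varepsilon$ and a better constant. The idea is to choose $n+1$
contact points at random and to compare the body with the simplex which they determine.
The corresponding results for the Banach-Mazur distance and for isotropic measures follow
as well, also with optimal exponents.
\end{abstract}

{\scriptsize
\tableofcontents}

\section{Introduction}

We work in $\R^n$, $n\ge 2$, with scalar product $\langle\cdot\,,\cdot\rangle$, norm
$\|\cdot\|$, unit ball $B^n$ and unit sphere $S^{n-1}$. A convex body $K$ is a compact convex
set with interior points; its volume is $V(K)$ and its surface area is $S(K)$. The
isoperimetric inequality identifies the balls as the minimizers of $S(K)^n/V(K)^{n-1}$. A
stability version of such an inequality bounds the distance of $K$ from the extremal bodies
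in terms of the deficit. Bounds of optimal order for the volume difference are due to
N.~Fusco, F.~Maggi, A.~Pratelli \cite{FMP08} and A.~Figalli, F.~Maggi, A.~Pratelli
\cite{FMP10}. For background on convex bodies, see R.~Schneider \cite{Sch14}.

Flat bodies have arbitrarily large isoperimetric ratio, so a reverse inequality can only hold
for a suitable affine image. The planar problem was solved by W.~Gustin \cite{Gus53}, and the
general one by K.~M.~Ball \cite{Bal89,Bal91}. Let $T^n$ be a regular simplex with inscribed
ball $B^n$, so that
$$
V(T^n)=\frac{n^{n/2}(n+1)^{(n+1)/2}}{n!},\qquad S(T^n)=nV(T^n).
$$
The John ellipsoid of $K$ is its inscribed ellipsoid of largest volume, and an affine map
turns it into a ball.

\bigskip

\noindent{\bf Theorem~A } (K.~M.~Ball) {\it If the John ellipsoid of a convex body $K$ in
$\R^n$ is a ball, then}
$$
\frac{S(K)^n}{V(K)^{n-1}}\leq \frac{S(T^n)^n}{V(T^n)^{n-1}}.
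$$

F.~Barthe \cite{Bar98} showed that only simplices are extremal, and K.~J.~B\"or\"oczky and
D.~Hug \cite{BoH17} established stability. Their main theorem uses the affine invariant
distance
$$
\delta_{\rm vol}(K,M):=\min\left\{V\big(\Phi(\alpha K)\Delta(x+\beta M)\big):\,
\Phi\in{\rm SL}(n),\ x\in\R^n\right\},
$$
where $\alpha=V(K)^{-1/n}$ and $\beta=V(M)^{-1/n}$. Our aim is a simple proof of that theorem,
which we obtain in the following stronger form.

\begin{theo}
\label{vol}
Suppose that the John ellipsoid of the convex body $K$ in $\R^n$, $n\ge2$, is a ball, and that
$\delta_{\rm vol}(K,T^n)\ge\varepsilon$ for some $\varepsilon\in[0,1)$. Then
$$
\frac{S(K)^n}{V(K)^{n-1}}\leq \left(1-n^{-22n}\varepsilon\right)\frac{S(T^n)^n}{V(T^n)^{n-1}}.
$$
\end{theo}

In \cite[Theorem~1.1]{BoH17}, where $n\ge3$, the factor is $1-n^{-250n}\varepsilon^4$.
A few more lines cover the Banach-Mazur distance
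$$
\delta_{\rm BM}(K,M):=\ln\min\{\lambda\geq 1:\,
K-x\subset \Phi(M-y)\subset \lambda(K-x),\ \Phi\in{\rm GL}(n),\ x,y\in\R^n\}.
$$

\begin{theo}
\label{BM}
Suppose that the John ellipsoid of the convex body $K$ in $\R^n$, $n\ge2$, is a ball, and that
$\delta_{\rm BM}(K,T^n)\ge\varepsilon$ for some $\varepsilon\in[0,1)$. Then
$$
\frac{S(K)^n}{V(K)^{n-1}}\leq
\left(1-n^{-25n}\varepsilon^{n-1}\right)\frac{S(T^n)^n}{V(T^n)^{n-1}}.
$$
\end{theo}

Here the earlier factor is $1-n^{-250n}\varepsilon^{\max\{4,n\}}$, see
\cite[Theorem~1.3]{BoH17}.

\medskip

Behind these results lies an inequality for measures. A Borel measure $\mu$ on $S^{n-1}$ is
centred and isotropic if
$$
\int_{S^{n-1}}u\,d\mu(u)=0\qquad\text{and}\qquad\int_{S^{n-1}}u\otimes u\,d\mu(u)=\Id_n.
$$
Taking traces gives $\mu(S^{n-1})=n$. For $X\subset S^{n-1}$, we put
$$
Z(X):=\{x\in\R^n:\,\langle x,u\rangle\le1\text{ for all }u\in X\},
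\qquad Z(\mu):=Z(\supp\mu).
$$
The theorem of F.~John \cite{Joh48} says that if $B^n$ is the John ellipsoid of $K$, then some
finite subset of $S^{n-1}\cap\partial K$ supports a centred, isotropic measure $\mu$. In
particular, $K\subset Z(\mu)$.

\bigskip

\noindent{\bf Theorem~B } {\it Every centred, isotropic measure $\mu$ on $S^{n-1}$ satisfies
$V(Z(\mu))\le V(T^n)$, and equality forces $Z(\mu)$ to be congruent to $T^n$.}

\bigskip

For finite support, the inequality is proved in \cite{Bal91} and the equality case in
\cite{Bar98}. For arbitrary measures, see E.~Lutwak, D.~Yang, G.~Zhang \cite{LYZ07}. We write
$\angle(x,y)$ for the geodesic distance on the sphere, and
$$
\delta_H(X,Y):=\max\left\{\max_{x\in X}\min_{y\in Y}\angle(x,y),\
\max_{y\in Y}\min_{x\in X}\angle(x,y)\right\}
$$
for the associated Hausdorff distance of compact sets.

\begin{theo}
\label{Zmu}
Suppose that a centred, isotropic measure $\mu$ on $S^{n-1}$, $n\ge2$, satisfies
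$V(Z(\mu))\ge(1-\varepsilon)V(T^n)$ for some $\varepsilon\in[0,1)$. Then the contact points
$a_1,\ldots,a_{n+1}$ of a suitable regular simplex circumscribed about $B^n$ satisfy
$$
\delta_H(\supp\mu,\{a_1,\ldots,a_{n+1}\})\le n^{29n}\varepsilon.
$$
\end{theo}

The bound in \cite[Theorem~1.5]{BoH17} is $n^{70n}\varepsilon^{1/4}$. The exponents of
$\varepsilon$ in our three theorems are optimal. For $n=2$, estimates of linear order are
already derived in \cite{BoH17} by separate planar arguments, with much better numerical
constants than ours.

The method of \cite{BoH17} was carried over to origin symmetric bodies and to the mean width by
K.~J.~B\"or\"oczky, F.~Fodor, D.~Hug \cite{BFH19,BFH21}. Recently, B.~Ammari \cite{Amm26} proved
sharp stability of the Brascamp-Lieb inequality, on which Theorem~B rests. There the functions
vary and the constant depends on the vectors and weights, whereas here the vectors and weights
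are the unknowns.

Apart from textbook facts, the only result which we use without proof is John's theorem.

\section{A short account of Ball's cone construction}
\label{seccone}

The construction in this section is due to K.~M.~Ball \cite{Bal91}. Throughout the paper,
$d:=n+1\ge3$. In $\R^d=\R^n\times\R$, we put
$$
q:=(0,\sqrt d\,)\qquad\text{and}\qquad
\tilde u:=\frac1{\sqrt d}\,(-\sqrt n\,u,\,1)\quad\text{for }u\in S^{n-1}.
$$
Then $u\mapsto\tilde u$ maps $S^{n-1}$ onto the set of unit vectors $v$ with
$\langle v,q\rangle=1$, and
\begin{equation}
\label{lift}
d\,\langle\tilde u,\tilde w\rangle=n\langle u,w\rangle+1.
\end{equation}
Let $X\subset S^{n-1}$ be a finite set such that $q$ is a positive linear combination of the
vectors $\tilde u$, $u\in X$. The open cone
$$
C(X):=\{y\in\R^d:\,\langle y,\tilde u\rangle>0\text{ for all }u\in X\}
$$
then lies in $\R^n\times(0,\infty)$, and its section at height $r>0$ is the interior of
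$(r/\sqrt n)Z(X)$. Therefore
\begin{equation}
\label{cone}
\int_{C(X)}e^{-\langle y,q\rangle}\,dy
=V(Z(X))\int_0^\infty\left(\frac r{\sqrt n}\right)^ne^{-\sqrt d\,r}\,dr
=\frac{V(Z(X))}{V(T^n)}.
\end{equation}

If $\mu$ is centred and isotropic, then multiplying out gives
$\frac dn\int\tilde u\otimes\tilde u\,d\mu(u)=\Id_d$. In the case
$\supp\mu=\{u_1,\ldots,u_k\}$, we write $v_i:=\tilde u_i$ and $c_i:=\frac dn\,\mu(\{u_i\})$.
Thus
\begin{equation}
\label{John}
\sum_{i=1}^kc_i\,v_i\otimes v_i=\Id_d,\qquad\sum_{i=1}^kc_i=d,\qquad\sum_{i=1}^kc_iv_i=q,
\end{equation}
where the last two identities follow from the first by taking the trace and by evaluating at
$q$. In particular, \eqref{cone} applies to $X=\supp\mu$.

Our proof is organized around the quantity
$$
D(\mu):=\sum_{i,j=1}^kc_ic_j\langle v_i,v_j\rangle^2\,\|v_i-v_j\|^2,
$$
which vanishes exactly if the $v_i$ are pairwise orthogonal. Let $V(Z(\mu))=(1-\tau)V(T^n)$.
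Up to factors depending on $n$, there are three steps.
\begin{description}
\item{(a)} The loss in the transportation proof of Theorem~B is at least a variance, and the
integral of this variance is at least $D(\mu)$. Hence $D(\mu)=O(\tau)$.
\item{(b)} Some $d$ of the vectors $v_i$ have a Gram matrix within $\sqrt{D(\mu)}$ of the
identity.
\item{(c)} These vectors define a simplex containing $Z(\mu)$. Its volume is at most
$V(T^n)+O(\tau)$, because the terms of order $\sqrt\tau$ cancel.
\end{description}

The transportation proof is due to F.~Barthe \cite{Bar97,Bar98}. The idea of drawing stability
from the loss in its determinant estimate, by means of the strict concavity of the
transportation map, belongs to \cite{BoH17}. In that paper, two terms of a Cauchy-Binet
expansion are retained, each contact point is shown to have small weight or to be close to a
fixed basis, and $Z(\mu)$ is then compared with a regular simplex. We sum over all terms
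instead, and allow the comparison simplex to be irregular. As a result, Theorem~\ref{vol}
requires no information about individual contact points, their weights or their number.

Sections~\ref{secrandom}, \ref{secregular} and \ref{sectrans} contain one lemma each. These are
combined in Section~\ref{seccirc} to give the core statement, Proposition~\ref{core}.
Theorems~\ref{vol} and \ref{BM} are deduced in Section~\ref{secproofs}, and Theorem~\ref{Zmu} in
Section~\ref{secisotropic}. Section~\ref{secopt} shows that the exponents are optimal.

\section{A random basis from John's condition}
\label{secrandom}

Let $\mu$, $v_i$ and $c_i$ be as in \eqref{John}. For a $d$-element set
$J\subset\{1,\ldots,k\}$, let $p_J:=\det[v_j:j\in J]^2\prod_{j\in J}c_j$. By the Cauchy-Binet
formula,
\begin{equation}
\label{CB}
\det\left(\sum_{i=1}^kt_ic_i\,v_i\otimes v_i\right)=\sum_Jp_J\prod_{j\in J}t_j
\qquad\text{for }t_1,\ldots,t_k\in\R.
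\end{equation}
In particular, $\sum_Jp_J=1$. Let $I$ be a random set with $\Prob(I=J)=p_J$. These weights are
used in \cite{Bar98} and \cite{BoH17}. They form a determinantal probability measure, and the
covariance computation below is standard in that theory (see R.~Lyons \cite{Lyo03}).

\begin{lemma}
\label{random}
{\rm (i)} For all $s_1,\ldots,s_k\in\R$, we have
$$
\E\sum_{i\in I}s_i=\sum_{i=1}^kc_is_i,\qquad
{\rm Var}\sum_{i\in I}s_i=\frac12\sum_{i,j=1}^kc_ic_j\langle v_i,v_j\rangle^2(s_i-s_j)^2.
$$
{\rm (ii)} Some $d$-element set $J$ satisfies
$\sum_{i,j\in J,\,i\ne j}\langle v_i,v_j\rangle^2\le D(\mu)$.
\end{lemma}
\proof Let $g_{ij}:=\langle v_i,v_j\rangle$, and let $\xi_i$ be the indicator of the event
$i\in I$. In \eqref{CB}, we set one or two of the variables equal to $0$ and the others equal to
$1$. Since $\det(\Id-MM^\top)=\det(\Id-M^\top M)$ for every matrix $M$, we get
$$
\Prob(i\notin I)=1-c_i,\qquad
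\Prob(i,j\notin I)=(1-c_i)(1-c_j)-c_ic_jg_{ij}^2\quad\text{for }i\ne j.
$$
Hence $\E\xi_i=c_i$ and ${\rm Cov}(\xi_i,\xi_j)=-c_ic_jg_{ij}^2$ for $i\ne j$. As $\sum_j\xi_j=d$
is constant, every row of the covariance matrix has sum zero. Therefore
$$
{\rm Var}\sum_is_i\xi_i=-\frac12\sum_{i,j}{\rm Cov}(\xi_i,\xi_j)(s_i-s_j)^2,
$$
which proves (i). Using $1-g_{ij}^2\le2(1-g_{ij})=\|v_i-v_j\|^2$, we also obtain
$$
\E\sum_{i\ne j}\xi_i\xi_j\,g_{ij}^2=\sum_{i\ne j}c_ic_j(1-g_{ij}^2)\,g_{ij}^2\le D(\mu),
$$
so some value $J$ of $I$ satisfies (ii).
\proofbox

\section{Simplices which are almost regular}
\label{secregular}

The point of the next lemma is that the error is quadratic in $\eta$.

\begin{lemma}
\label{regular}
Let $w_1,\ldots,w_d\in S^{n-1}$ and $\eta\ge0$ satisfy
$\eta^2=\sum_{i\ne j}\langle\tilde w_i,\tilde w_j\rangle^2\le d^{-3}$. Then
$\Sigma:=Z(\{w_1,\ldots,w_d\})$ is a simplex, and $V(\Sigma)\le(1+4d\eta^2)V(T^n)$.
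\end{lemma}
\proof We have $\eta\le1/5$ and $\sqrt d\,\eta\le1/3$. The Gram matrix $G$ of
$\tilde w_1,\ldots,\tilde w_d$ has unit diagonal, so its eigenvalues $\sigma_j$ satisfy
\begin{equation}
\label{sigma}
\sum_j(1-\sigma_j)=0,\qquad\sum_j(1-\sigma_j)^2=\eta^2.
\end{equation}
In particular, $\sigma_j\ge4/5$, and we can write $q=\sum_j\lambda_j\tilde w_j$. Scalar
multiplication by $q$ and by the $\tilde w_i$ gives $\sum_j\lambda_j=d$ and
$G\lambda=\mathbf 1:=(1,\ldots,1)^\top$. Thus $\mathbf 1-\lambda=G^{-1}(G-\Id_d)\mathbf 1$, and
\begin{equation}
\label{lambda}
\sum_j(1-\lambda_j)=0,\qquad\sum_j(1-\lambda_j)^2\le\frac{25}{16}\,d\eta^2<\frac14.
\end{equation}
Hence $\lambda_j>1/2$, and \eqref{cone} applies. Substituting $t_j=\langle y,\tilde w_j\rangle$,
we find that
$$
\frac{V(\Sigma)}{V(T^n)}=\frac1{\sqrt{\det G}}\int_{(0,\infty)^d}e^{-\sum_j\lambda_jt_j}\,dt
=\prod_{j=1}^d\sigma_j^{-1/2}\lambda_j^{-1}.
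$$
So $\Sigma$ is an intersection of $n+1$ half-spaces of finite positive volume, that is, a
simplex. Now $-\ln t\le(1-t)+(1-t)^2$ for $t\ge1/2$. Together with \eqref{sigma} and
\eqref{lambda}, this yields
$$
\ln\frac{V(\Sigma)}{V(T^n)}\le\frac12\,\eta^2+\frac{25}{16}\,d\eta^2\le2d\eta^2\le1.
$$
It remains to use $e^x\le1+2x$ for $x\in[0,1]$.
\proofbox

\section{An estimate for the transportation map}
\label{sectrans}

Let $\varrho(s):=(2\pi)^{-1/2}e^{-s^2/2}$. We define the smooth, strictly increasing function
$\varphi:(0,\infty)\to\R$ by
$$
\int_{-\infty}^{\varphi(t)}\varrho(s)\,ds=1-e^{-t}.
$$
Then $\varrho(\varphi(t))\varphi'(t)=e^{-t}$, and hence
\begin{equation}
\label{psi}
\psi(t):=\ln\varphi'(t)=\tfrac12\ln(2\pi)+\tfrac12\varphi(t)^2-t.
\end{equation}
To the left of the median $\ln2$, both non-constant terms in \eqref{psi} decrease, and this is
where we work.

\begin{lemma}
\label{trans}
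If $\frac13\le s\le t\le\frac23$, then $t-s\le\psi(s)-\psi(t)\le1$.
\end{lemma}
\proof We have
$\int_{-\infty}^{-1}\varrho(x)\,dx\le\int_{-\infty}^{-1}|x|\varrho(x)\,dx=(2\pi e)^{-1/2}<\frac14$,
while $\frac14<1-e^{-s}\le1-e^{-t}<\frac12$. Therefore $-1\le\varphi(s)\le\varphi(t)\le0$. So the
last term in
$$
\psi(s)-\psi(t)=t-s+\tfrac12\left(\varphi(s)^2-\varphi(t)^2\right)
$$
lies in $[0,\frac12]$.
\proofbox

\section{Circumscribed simplices}
\label{seccirc}

We put $A:=d^{7d}$. Since $d\le n^2$ and $d\le3n/2$, we have $A\le n^{21n}$. All three theorems
rest on the following statement.

\begin{prop}
\label{core}
Let $\mu$ be a centred, isotropic measure on $S^{n-1}$ with finite support, and let
$V(Z(\mu))\ge(1-\tau)V(T^n)$ for some $\tau\in[0,1/A]$. Then there are
$w_1,\ldots,w_d\in\supp\mu$ such that $\Sigma:=Z(\{w_1,\ldots,w_d\})$ is a simplex,
$$
V(\Sigma)\le(1+A\tau)V(T^n),\qquad\text{and}\qquad
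-\tfrac34\le\langle w_i,w_j\rangle\le0\quad\text{for }i\ne j.
$$
\end{prop}

We first run Barthe's argument \cite{Bar97}, keeping the second order term in Jensen's
inequality.

\begin{lemma}
\label{deficit}
Every centred, isotropic measure $\mu$ on $S^{n-1}$ with finite support satisfies
$$
V(Z(\mu))\le\left(1-d^{-6d}D(\mu)\right)V(T^n).
$$
\end{lemma}
\proof For $y\in C:=C(\supp\mu)$, we write $y_i:=\langle y,v_i\rangle>0$ and define
$$
\Theta(y):=\sum_{i=1}^kc_i\varphi(y_i)v_i,\qquad L_y:=\sum_{i\in I}\psi(y_i),
$$
where $I$ is the random set of Section~\ref{secrandom}. The derivative
$\Theta'(y)=\sum_ic_i\varphi'(y_i)\,v_i\otimes v_i$ is positive definite on the convex set $C$, so
$\Theta$ is injective. By \eqref{CB},
$$
\det\Theta'(y)=\E\,e^{L_y}.
$$
The Cauchy-Schwarz inequality and \eqref{John} give
$$
\|\Theta(y)\|^2=\sum_ic_i\varphi(y_i)\langle v_i,\Theta(y)\rangle
\le\Big(\sum_ic_i\varphi(y_i)^2\Big)^{1/2}\|\Theta(y)\|.
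$$
Combining this with Lemma~\ref{random}~(i), \eqref{psi} and \eqref{John}, we get
$$
\E L_y=\sum_ic_i\psi(y_i)\ge\tfrac d2\ln(2\pi)+\tfrac12\|\Theta(y)\|^2-\langle y,q\rangle.
$$
The standard Gaussian measure of $\Theta(C)$ is at most $1$, and therefore
$$
1\ge\int_C(2\pi)^{-d/2}e^{-\|\Theta(y)\|^2/2}\det\Theta'(y)\,dy
\ge\int_Ce^{-\langle y,q\rangle}\,\E\,e^{L_y-\E L_y}\,dy.
$$
Subtracting \eqref{cone}, we arrive at
\begin{equation}
\label{gap}
1-\frac{V(Z(\mu))}{V(T^n)}\ge\int_Ce^{-\langle y,q\rangle}\left(\E\,e^{L_y-\E L_y}-1\right)dy.
\end{equation}

The integrand is non-negative by Jensen's inequality. We keep only the points $y=\frac12q+z$ with
$z\in Q:=[-h,h]^d$, where $h:=1/(6\sqrt d)$. For these,
$y_i=\frac12+\langle z,v_i\rangle\in[\frac13,\frac23]$. Thus $y\in C$ and
$\langle y,q\rangle=\sum_ic_iy_i\le d$. By Lemma~\ref{trans}, the numbers $\psi(y_i)$ lie in an
interval of length $1$, so $|L_y-\E L_y|\le d$. Taylor's formula gives
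$e^x\ge1+x+\frac12e^{-d}x^2$ for $|x|\le d$. Hence Lemma~\ref{random}~(i) and the lower bound in
Lemma~\ref{trans} imply
$$
\E\,e^{L_y-\E L_y}-1\ge\frac{e^{-d}}2\,{\rm Var}\,L_y
\ge\frac{e^{-d}}4\sum_{i,j}c_ic_j\langle v_i,v_j\rangle^2\langle z,v_i-v_j\rangle^2.
$$
Since $\int_Q\langle z,v\rangle^2\,dz=\frac13(2h)^dh^2\|v\|^2$ for $v\in\R^d$, the right-hand side
of \eqref{gap} is at least
$$
\frac{e^{-2d}(2h)^dh^2}{12}\,D(\mu)=\frac{D(\mu)}{432\,d\,(3e^2\sqrt d\,)^d}\ge d^{-6d}D(\mu).
$$
In the last step, we used $3e^2\le d^3$ and $432\,d\le d^7\le d^{5d/2}$.
\proofbox

\noindent{\bf Proof of Proposition~\ref{core}: } By Lemma~\ref{random}~(ii) and
Lemma~\ref{deficit}, there are $w_1,\ldots,w_d\in\supp\mu$ with
$$
\eta^2:=\sum_{i\ne j}\langle\tilde w_i,\tilde w_j\rangle^2\le D(\mu)\le d^{6d}\tau\le d^{-3}.
$$
As $4d\le d^d$, Lemma~\ref{regular} shows that $\Sigma$ is a simplex with the required volume
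bound. For $i\ne j$, we have $2\langle\tilde w_i,\tilde w_j\rangle^2\le d^{-3}$, and so
$d\,|\langle\tilde w_i,\tilde w_j\rangle|\le\frac12$. The bounds on $\langle w_i,w_j\rangle$ now
follow from \eqref{lift}.
\proofbox

\section{Proofs of Theorems~\ref{vol} and \ref{BM}}
\label{secproofs}

After a translation and a dilation, the John ellipsoid of $K$ is $B^n$. John's theorem provides a
finitely supported, centred, isotropic measure $\mu$ with $K\subset Z(\mu)$. We define $\tau$ by
$$
\frac{S(K)^n}{V(K)^{n-1}}=(1-\tau)\frac{S(T^n)^n}{V(T^n)^{n-1}}=(1-\tau)\,n^nV(T^n).
$$
From $K+tB^n\subset(1+t)K$ for $t>0$, we get $S(K)\le nV(K)$. Hence the left-hand side above is at
most $n^{n-1}S(K)$, and
$$
(1-\tau)V(T^n)\le\frac{S(K)}n\le V(K)\le V(Z(\mu)).
$$
In particular, $\tau\ge0$ by Lemma~\ref{deficit}. Both theorems are clear if $\varepsilon=0$ or
$\tau>1/A$, so let $\varepsilon>0$ and $\tau\le1/A$. Proposition~\ref{core} yields a simplex
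$\Sigma\supset Z(\mu)\supset K$. Its facets touch $B^n$, thus $S(\Sigma)=nV(\Sigma)$, and
\begin{equation}
\label{fill}
\frac{V(K)}{V(\Sigma)}\ge\frac{S(K)}{S(\Sigma)}\ge\frac{1-\tau}{1+A\tau}\ge1-2A\tau.
\end{equation}

\medskip

\noindent{\it Proof of Theorem~\ref{vol}: } Let $\alpha=V(K)^{-1/n}$ and
$\beta=V(\Sigma)^{-1/n}\le\alpha$. The bodies $\alpha K$ and $\beta\Sigma$ have volume $1$, and
both contain $\beta K$. As $\Sigma$ is an affine image of $T^n$, \eqref{fill} gives
$$
\varepsilon\le\delta_{\rm vol}(K,T^n)\le V\big((\alpha K)\Delta(\beta\Sigma)\big)
\le2\left(1-\frac{V(K)}{V(\Sigma)}\right)\le4A\tau\le n^{22n}\tau,
$$
as required.
\proofbox

\noindent{\it Proof of Theorem~\ref{BM}: } Let $F_j$ be the area of the facet of $\Sigma$ with
exterior normal $w_j$, and let $x_j$ be the opposite vertex. We translate $K$ and $\Sigma$
together so that $\Sigma$ has centroid $0$, and hence $-\Sigma\subset n\Sigma$. For
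$t:=\varepsilon/(2d)$, consider the corners $\Sigma_j:=(1-t)x_j+t\Sigma$.

Suppose that $K$ meets every $\Sigma_j$. Then $(1-t)x_j\in K-t\Sigma\subset K+nt\Sigma$ for all
$j$, so $(1-t)\Sigma\subset K+nt\Sigma$. Comparing support functions, we obtain
$(1-dt)\Sigma\subset K\subset\Sigma$. Thus
$\delta_{\rm BM}(K,T^n)\le-\ln(1-\varepsilon/2)<\varepsilon$, a contradiction.

Therefore $K$ lies in the convex polytope obtained from $\Sigma$ by cutting off some $\Sigma_j$.
The cut removes boundary area $t^{n-1}(S(\Sigma)-F_j)$ and creates a facet of area $t^{n-1}F_j$.
Taking the scalar product of the relation $\sum_iF_iw_i=0$ with $w_j$ gives
$F_j\le\frac34(S(\Sigma)-F_j)$, that is, $F_j\le\frac37S(\Sigma)$. Surface area is monotone on
convex bodies, so
$$
S(K)\le S(\Sigma)-t^{n-1}\big(S(\Sigma)-2F_j\big)\le\left(1-\tfrac17\,t^{n-1}\right)S(\Sigma).
$$
Now \eqref{fill}, $14\le n^4$ and $2d\le n^3$ yield
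$\varepsilon^{n-1}\le14(2d)^{n-1}A\tau\le n^{25n}\tau$.
\proofbox

\section{Isotropic measures: proof of Theorem~\ref{Zmu}}
\label{secisotropic}

We may assume that $\varepsilon\le1/A$, since otherwise $n^{29n}\varepsilon>\pi$. We pass to
finite support by the same observation as in \cite[Lemma~10.1]{BoH17}. The point
$(\frac1n\Id_n,0)$ is the mean of $(u\otimes u,u)$ with respect to $\mu/n$, so it lies in the
convex hull of the compact set $\{(u\otimes u,u):u\in\supp\mu\}$. Hence a finite subset of
$\supp\mu$ supports a centred, isotropic measure $\mu_0$, and $Z(\mu_0)\supset Z(\mu)$. We apply
Proposition~\ref{core} to $\mu_0$ with $\tau=\varepsilon$, and obtain
$w_1,\ldots,w_d\in\supp\mu$ and $\Sigma\supset Z(\mu)$. Since $T^n\subset nB^n$,
\begin{equation}
\label{rest}
V(\Sigma\setminus Z(\mu))\le(A+1)\varepsilon V(T^n)\le2A\varepsilon\,n^nV(B^n).
\end{equation}

First we claim that each $u\in\supp\mu$ is within angle $r:=n^{25n}\varepsilon$ of some $w_j$. As
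in \cite[Lemma~5.3]{BoH17}, the reason is that otherwise $u$ would cut off too much of $\Sigma$.
Let $w_1$, say, be nearest to $u$. Then $\theta:=\angle(u,w_1)<\pi/2$, because $\Sigma$ is bounded.
The point $p:=(u+w_1)/(1+\cos\theta)$ satisfies
$$
\langle p,u\rangle=\langle p,w_1\rangle=1,\qquad
\langle p,w_j\rangle\le\frac{\cos\theta}{1+\cos\theta}\le\frac12\quad\text{for }j\ge2,
$$
where we used $\langle w_1,w_j\rangle\le0$. Consequently, $\Sigma\setminus Z(\mu)$ contains all
points $p+x$ with $\|x\|\le\frac12$ and $\langle x,w_1\rangle\le0<\langle x,u\rangle$. They form a
set of volume $\frac\theta{2\pi}2^{-n}V(B^n)$. By \eqref{rest}, we get
$\theta\le4\pi(2n)^nA\varepsilon\le r$, as claimed.

It remains to move the $w_j$ to a regular position. We split $\supp\mu$ into Borel sets
$X_1,\ldots,X_d$ such that $\angle(u,w_j)\le r$ for $u\in X_j$. Let $m_j:=\frac dn\mu(X_j)$, and
let $M$ be the matrix with columns $\sqrt{m_j}\,\tilde w_j$. In the operator norm,
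$$
\|\tilde u\otimes\tilde u-\tilde w_j\otimes\tilde w_j\|=\sin\angle(\tilde u,\tilde w_j)
\le\|\tilde u-\tilde w_j\|\le r\qquad\text{for }u\in X_j.
$$
Integration against $\frac dn\mu$ gives $\|\Id_d-MM^\top\|\le dr$. Thus the singular values of $M$
differ from $1$ by at most $dr$, and some orthogonal matrix is within $dr$ of $M$. Its columns
$b_j$ satisfy $\|\sqrt{m_j}\,\tilde w_j-b_j\|\le dr$. Hence $|\sqrt{m_j}-1|\le dr$ and
$\|\tilde w_j-b_j\|\le2dr$.

The vector $q':=\sum_jb_j$ has the same length as $q$, and
$$
|\langle q-q',b_j\rangle|=|\langle q,b_j-\tilde w_j\rangle|\le2dr\|q\|\qquad\text{for all }j.
$$
Therefore the plane rotation $\Phi$ taking $q'$ to $q$ satisfies
$\|\Phi-\Id_d\|=\|q-q'\|/\|q\|\le2d^{3/2}r$. Since $\langle\Phi b_j,q\rangle=1$, we have
$\Phi b_j=\tilde a_j$ for some $a_j\in S^{n-1}$. By \eqref{lift}, $\langle a_i,a_j\rangle=-1/n$ for
$i\ne j$, so the $a_j$ are the contact points of a regular simplex circumscribed about $B^n$.
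Moreover,
$$
\angle(a_j,w_j)\le\frac\pi2\sqrt{\frac dn}\,\|\tilde a_j-\tilde w_j\|
\le2\left(2d^{3/2}r+2dr\right)\le8d^{3/2}r.
$$
As $w_j\in\supp\mu$, the claim above now yields
$$
\delta_H(\supp\mu,\{a_1,\ldots,a_d\})\le9d^{3/2}r\le9n^3r\le n^{29n}\varepsilon,
$$
and Theorem~\ref{Zmu} is proved.
\proofbox

\section{Optimality of the exponents}
\label{secopt}

In this section, $t>0$ is small and implied constants depend on $n$. Each body $K_t$ below
satisfies $B^n\subset K_t\subset T^n$, so its John ellipsoid is $B^n$.

For Theorem~\ref{BM}, we use the example of \cite{BoH17}, where $K_t$ arises from $T^n$ by cutting
off all corners of ratio $t$. The isoperimetric ratio changes by $O(t^{n-1})$. Let $s(K)$ be the
least $s>0$ such that $sK$ contains a translate of $-K$. By symmetry, no translation is needed for
$K_t$, and $s(K_t)=n-dt$. Since $n=s(T^n)\le e^{\delta_{\rm BM}(K_t,T^n)}s(K_t)$, we get
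$\delta_{\rm BM}(K_t,T^n)\ge t$.

For Theorems~\ref{vol} and \ref{Zmu}, let $w$ be a contact point of $T^n$, let $R_t$ be the
rotation by the angle $t$ in a fixed two-dimensional subspace containing $w$, and let
$K_t:=T^n\cap R_tT^n$. Then $K_t=Z(\mu_t)$, where $\mu_t$ is the average of the John measures of
the two simplices. We have $S(K_t)=nV(K_t)$ and $V(K_t)\ge(1-O(t))V(T^n)$, so both deficits are
$O(t)$. The support of $\mu_t$ contains $w$ and $R_tw$, and hence its Hausdorff distance from the
contact set of any regular circumscribed simplex is at least $t/2$.

Finally, a simplex whose symmetric difference with $K_t$ has small volume is close to $T^n$. In a
fixed neighbourhood of $w$, its boundary is therefore the graph of an affine function, while that
of $K_t$ is, in suitable coordinates, the graph of $-\tan(t/2)|x_1|$. On a ball about the origin,
$|x_1|$ has positive $L^1$ distance from the affine functions. So $\delta_{\rm vol}(K_t,T^n)$ is at
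least a positive multiple of $t$.

\end{document}
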